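\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{geometry}
\newtheorem{lem}{Lemma}
\newtheorem{rem}{Remark}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\dist}{\operatorname{dist}}
\title{The exact rate of universality for the mean nodal volume of random trigonometric polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We study the common zeros of $r\le d$ independent polynomials
\[
\sum_{1\le k_1,\dots,k_d\le n}a_k\cos(k_1x_1)\cdots\cos(k_dx_d),
\]
with i.i.d.\ centered coefficients in the domain of attraction of the normal law. For $d=2$, $r=1$ and finite variance, Angst, Pham and Poly proved that the mean nodal length in $[0,\pi]^2$ is $\pi^2n/(2\sqrt3)+o(n)$. We determine the first non-universal term of the mean nodal volume, in every dimension and codimension, with no further moment or smoothness assumption. For standardized coefficients with finite fourth moment, the relative correction is $n^{-d}$ times an explicit non-zero multiple of the fourth cumulant. In the plane, our error bound is attained by every law with infinite fourth moment. In particular, the error $o(n)$ above is bounded if and only if $\PP(|a_k|>t)=O(t^{-3})$.
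\end{abstract}

\tableofcontents

\section{Introduction}

For many models of random functions, the mean size of the zero set does not depend, at leading order, on the law of the coefficients. It is natural to ask how far this universality extends: how close is the mean to its Gaussian value, and which feature of the law appears first? We answer these questions for the model of Angst, Pham and Poly \cite{APP}. They showed that, for i.i.d.\ centered coefficients of unit variance, the nodal length $\ell_n$ of $\sum_{k,l\le n}a_{k,l}\cos(kx)\cos(ly)$ in $[0,\pi]^2$ satisfies
\begin{equation}\label{eq.APP}
\E[\ell_n]=\frac{\pi^2}{2\sqrt3}\,n+o(n).
\end{equation}

The univariate counterpart of \eqref{eq.APP} is due to Flasche \cite{Fla}, and Nguyen and Vu \cite{NV} obtained an error $O(n^{1-c})$ in one variable under a moment of order larger than two. In several variables, Kabluchko, Sartori and Wigman \cite{KSW} treated band-limited functions on analytic manifolds. Angst, Mansanarez, Pham and Poly \cite{AMPP} recently treated trigonometric polynomials with sine and cosine terms in any dimension, for symmetric coefficients attracted to a stable law, the normal law included. Both results concern hypersurfaces and give the leading term of the mean. Coutin and Peralta \cite{CP} proved a polynomial rate for the law of the microscopic nodal length, under a moment of order larger than four. Finally, the \emph{variance} of the number of zeros in one variable is known to depend on the kurtosis \cite{BCP,DNN}. We know of no earlier determination of the order of the error in \eqref{eq.APP} for general coefficients.

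\medskip

Let us describe the model. Fix $1\le r\le d$, and put $N=n^d$ and $\varphi_k(x)=\prod_{i}\cos(k_ix_i)$ for $k\in\{1,\dots,n\}^d$. We consider the map $f_n:\R^d\to\R^r$ with components
\[
f_{n,j}(x)=\sum_k a_{j,k}\,\varphi_k(x),\qquad 1\le j\le r,
\]
where the $a_{j,k}$ are independent copies of a non-constant real variable $a$. We write $f_n^G$ when $a$ is standard Gaussian. Our only assumption is that $a$ is centered and in the domain of attraction of the normal law:
\begin{equation}\tag{H}\label{H}
\E[a]=0,\qquad L(t):=\E[a^2\mathbf 1_{|a|\le t}]\ \text{ is slowly varying at infinity.}
\end{equation}
Choose $b_n\to\infty$ with $b_n^2\sim NL(b_n)$. If $\E[a^2]=1$, one can take $b_n=\sqrt N$. The rate of universality will be
\[
\varepsilon_n:=N\,\E\big[\min(1,a^4/b_n^4)\big],
\]
which tends to zero under \eqref{H}.

For a real analytic map $f:\R^d\to\R^r$, let $Z(f)$ be the set of zeros having a neighborhood in which $f^{-1}(0)$ has finite Hausdorff measure $\mathcal H^{d-r}$. We set
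\[
V_K(f):=\mathcal H^{d-r}(Z(f)\cap K).
\]
If $r=1$ and $f\not\equiv0$, this is the usual nodal volume. If $r=d$, it is the number of isolated solutions. The convention only discards components of excess dimension, which discrete coefficients produce with positive probability. Throughout, $K\subset[0,\pi]^d$ is a fixed compact set of positive volume such that the $\tau$-neighborhood of $\partial K$ has volume $O(\tau)$ as $\tau\to0$. We study the relative error
\[
R_n:=\frac{\E[V_K(f_n)]}{\E[V_K(f_n^G)]}-1.
\]

It is governed by a single function. For $t\in[0,1]^d$ and $\theta\in\R^d$, define the vector $X(t,\theta)=(X^0,X')\in\R\times\R^d$ by
\[
X^0=2^{d/2}\prod_i\cos\theta_i,\qquad X'=\big(\sqrt3\,t_i\,\partial_{\theta_i}X^0\big)_{1\le i\le d}.
\]
We regard $X$ as random by taking $(t,\theta)$ uniform in $[0,1]^d\times[0,2\pi]^d$. With $g$ a standard Gaussian vector of $\R^d$, let
\[
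H(u,w):=e^{-u^2/2}\,\frac{\E|g+w|}{\E|g|},\qquad \Psi_d(s):=\E[H(sX)]-1.
\]
We shall see that $\Psi_d$ is even and bounded, and that $\Psi_d(s)=c_ds^4+O(s^6)$, where
\[
c_d=\Big(\frac32\Big)^d\frac{5d-23}{180(d+2)}\neq0 .
\]

\begin{thm}[First non-universal term]\label{thm.main}
Assume \eqref{H} and let $1\le r\le d$. As $n\to\infty$,
\[
\E[V_K(f_n)]\sim C_{d,r}\Vol(K)\,n^r,\qquad C_{d,r}=(3\pi)^{-r/2}\frac{\Gamma(\frac{d+1}2)}{\Gamma(\frac{d-r+1}2)},
\]
and
\begin{equation}\label{eq.main}
R_n=r\Big(N\,\E\big[\Psi_d(a/b_n)\big]-\frac{3c_d}{N}\Big)+o(\varepsilon_n).
\end{equation}
In particular $R_n=O(\varepsilon_n)$. If $\E[a^2]=1$ and $\E[a^4]<\infty$, then
\[
n^dR_n\longrightarrow r\,c_d\,(\E[a^4]-3).
\]
\end{thm}

The expectation in \eqref{eq.main} could a priori be much smaller than $\varepsilon_n/N$, through cancellation. Our second result excludes this in dimensions one and two, for each individual law.

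\begin{thm}[Optimality]\label{thm.opt}
Assume \eqref{H} and let $1\le r\le d\le2$.
\begin{itemize}
\item[(i)] If $\E[a^4]=\infty$, then $\liminf R_n/\varepsilon_n<0$.
\item[(ii)] For $2<\alpha<4$, one has $R_n=O(N^{1-\alpha/2})$ if and only if $\PP(|a|>t)=O(t^{-\alpha})$. The same equivalence holds with $o$ in place of $O$.
\item[(iii)] One has $R_n=O(1/N)$ if and only if $\E[a^4]<\infty$.
\end{itemize}
\end{thm}

In the setting of \eqref{eq.APP}, writing $\ell_n^G$ for the Gaussian nodal length, we obtain the following.

\begin{cor}[Nodal length]\label{cor.plane}
There is an absolute constant $A_0$ such that, for every centered law of unit variance:
\begin{itemize}
\item[(i)] the sequence $\E[\ell_n]-\pi^2n/(2\sqrt3)$ is bounded if and only if $t^3\PP(|a|>t)$ is bounded, and it tends to $A_0$ if and only if $t^3\PP(|a|>t)\to0$;
\item[(ii)] if $\E[a^4]<\infty$, then
\[
\E[\ell_n]=\E[\ell_n^G]-\frac{13\pi^2}{640\sqrt3}\,\frac{\E[a^4]-3}{n}+o\Big(\frac1n\Big),
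\]
and otherwise $n(\E[\ell_n]-\E[\ell_n^G])$ is unbounded.
\end{itemize}
\end{cor}

\begin{rem}
For square systems and finite fourth moment, the correction is of constant order. For instance, two bivariate polynomials have on average about $\pi n^2/6$ common zeros in $[0,\pi]^2$, and random signs give $13\pi/480+o(1)$ more of them than Gaussian coefficients.
\end{rem}

\begin{rem}
We do not prove Theorem \ref{thm.opt} for $d\ge3$. In these dimensions, the bound $O(\varepsilon_n)$ is still attained when the fourth cumulant is finite and non-zero, and for power tails of all but finitely many exponents in $(2,4)$; see Remark \ref{rem.power}.
\end{rem}

The combination of an approximate Kac--Rice formula with an Edgeworth expansion comes from the univariate works \cite{AP,BCP,DNN}. Two difficulties arise here. First, the required precision is finer than the contribution of a single cube of side $1/n$, so we must control the zeros near each rational point, where the field may be lattice valued. We do this by a probabilistic version of the elimination by Weierstrass polydiscs and analytic resultants used by Binyamini \cite{Bin}. Second, the variance may be infinite. We therefore expand separately according to whether no coefficient or one coefficient exceeds $b_n$. The two cases produce the parts $|s|\le1$ and $|s|>1$ of $\Psi_d$. Our bound on characteristic functions uses the idea of taking iterated differences along a progression, as in \cite{KS,CN,DNN}.

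\medskip

Section \ref{sec.local} contains the estimates at a fixed point. Section \ref{sec.KR} derives a Kac--Rice formula for general coefficients. Theorem \ref{thm.main} is proved in Section \ref{sec.global}, and Theorem \ref{thm.opt} and Corollary \ref{cor.plane} in Section \ref{sec.opt}. Throughout, $n$ is large. The constants $C,c>0$ may depend on $d$, $K$, the law of $a$ and any fixed exponents, but not on $n$ or on the point considered.

\section{Local estimates}\label{sec.local}

\subsection{A normalized field}

For $1\le k\le n$ and $y\in\R$, let
\[
\sigma_n(y)^2=\frac1n\sum_{k}\cos^2(ky),\qquad u_k(y)=\frac{\cos(ky)}{\sigma_n(y)},\qquad \lambda_n(y)^2=\frac1{n^3}\sum_k u_k'(y)^2 .
\]
Since $\cos^2\theta+\cos^22\theta\ge1/4$, we have $c\le\sigma_n\le1$. For $y\in(0,\pi)$, put $w_k=u_k'/(n\lambda_n)$. For $x\in(0,\pi)^d$ and a multi-index $k$, define $X_k(x)=(X_k^0,X_k')\in\R\times\R^d$ by
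\[
X_k^0=\prod_iu_{k_i}(x_i),\qquad X_k'=\Big(w_{k_i}(x_i)\prod_{l\ne i}u_{k_l}(x_l)\Big)_{1\le i\le d}.
\]
With $\sigma(x)=\prod_i\sigma_n(x_i)$ and $\Lambda(x)=\operatorname{diag}(\lambda_n(x_i))$, we have $X_k^0=\varphi_k/\sigma$, which makes sense on all of $\R^d$, and $\nabla X_k^0=n\Lambda X_k'$. Differentiating $\sum u_k^2=n$ gives $\sum u_kw_k=0$. Hence
\begin{equation}\label{eq.ortho}
\frac1N\sum_kX_kX_k^T=\mathrm{Id}.
\end{equation}

\begin{lem}\label{lem.frame}
Let $y\in(0,\pi)$ and $z=n\dist(y,\pi\Z)$.
\begin{itemize}
\item[(i)] As $z\to\infty$, we have $\lambda_n(y)\to1/\sqrt3$ and, uniformly in $k$,
\[
u_k=(\sqrt2+o(1))\cos(ky),\qquad w_k=-(\sqrt6+o(1))\tfrac kn\sin(ky)+o(1)\cos(ky).
\]
\item[(ii)] We have $c\min(1,z)\le\lambda_n(y)\le C$, and $|X_k|\le C$ on $(0,\pi)^d$.
\item[(iii)] For almost every $x$, the empirical measure of the $X_k(x)$ converges to the law of $X$. Moreover $\bar X:=N^{-1}\sum_kX_k$ satisfies $\int_{(0,\pi)^d}|\bar X|^2\le C/N$.
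\end{itemize}
\end{lem}

\begin{proof}
Summation by parts gives $n^{-1}\sum_k(k/n)^je^{\ii lky}=O(1/z)$ for $0\le j\le2$ and $l=1,2$. This proves (i), and (ii) for large $z$. For bounded $z$, we may assume $y=z/n$ by the symmetry $y\mapsto\pi-y$. Then $(u_k)$ and $(w_k)$ are obtained by orthonormalizing the functions $\cos(zt)$ and $-t\sin(zt)/z$, sampled at $t=k/n$. These functions depend continuously on $z\ge0$, the second being $-t^2$ at $z=0$, and they are always linearly independent on $[0,1]$. So (ii) follows by compactness.

If $y/\pi$ is irrational, the points $(k/n,ky\bmod2\pi)$ equidistribute, which gives the first claim of (iii). Each coordinate of $\bar X$ is a product of $d$ averages of $u_k$ or $w_k$. Each such average is $O(\min(1,1/z))$, which gives the second claim.
\end{proof}

We now truncate the coefficients. We use the following standard consequences of \eqref{H}, see \cite[XVII.5]{Fel} and \cite[Chapter 1]{BGT}. The quantities $t^2\PP(|a|>t)$, $t\,\E[|a|\mathbf 1_{|a|>t}]$ and $t^{-2}\E[a^4\mathbf 1_{|a|\le t}]$ are all $o(L(t))$. All moments of order less than two are finite. Finally, $b_n=N^{1/2+o(1)}$ and $b_{n+1}\sim b_n$.

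Let $\tilde a$ have the law of $a$ conditioned on $|a|\le b_n$, and set
\[
\tilde b^2=N\operatorname{Var}(\tilde a),\qquad \xi=\tilde a/\tilde b,\qquad \mu=N\E[\xi],\qquad\psi(v)=\E[e^{\ii v\xi}].
\]
The above facts and the Cauchy--Schwarz inequality give $\tilde b\sim b_n$, $|\xi|\le2$, and
\begin{equation}\label{eq.moments}
N\operatorname{Var}(\xi)=1,\quad \mu\to0,\quad N\E|\xi|^3\le C\sqrt{\varepsilon_n},\quad N\E[\xi^4]\le C\varepsilon_n,\quad \frac cN\le\varepsilon_n\to0.
\end{equation}

We shall work with fields $F=(F_1,\dots,F_r)$ of the form $F_j=\sum_ks_{j,k}X_k^0$. We say that $F$ is \emph{of type $0$} if the $s_{j,k}$ are independent copies of $\xi$. It is \emph{of type $1$} if one of them is replaced by a deterministic number $s$ with $|s|\le N^3$. All estimates for type $1$ will be uniform in $s$ and in its position. Note that $\nabla F_j=n\Lambda W_j$, where $W_j=\sum_ks_{j,k}X_k'$.

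\subsection{Small ball estimate}

Set
\[
\rho=n^{-1/40},\qquad\eta=\frac1{200d},\qquad\mathcal R=\{\pi p/q:\ p\in\Z,\ 1\le q\le n^\eta\}.
\]
A complex number $y$ is \emph{non-resonant} if $|\operatorname{Im}y|\le1/n$ and $\dist(y,\mathcal R)\ge\rho/n$. The excluded neighborhoods are thus much smaller than the wavelength $1/n$.

Let $\mathsf T$ denote the shift on sequences. A family $(Y_k)_{k\in\{1,\dots,n\}^d}$ in $\R^m$, $m\le d+1$, is \emph{regular} if it has the following two properties.
\begin{itemize}
\item[(a)] $|Y_k|\le C$, and $N^{-1}\sum_k(t\cdot Y_k)^2\ge c|t|^2$ for all $t\in\R^m$.
\item[(b)] There are an index $i$ and a non-resonant $y$ such that $Y_k$, as a function of $k_i$, is annihilated by $(\mathsf T-e^{\ii y})(\mathsf T-e^{-\ii y})(\mathsf T-e^{\ii\bar y})(\mathsf T-e^{-\ii\bar y})$.
\end{itemize}
If $x\in(0,\pi)^d$ has a non-resonant coordinate, then $(X_k(x))$ and its orthogonal projections onto subspaces are regular. If $x\in\CC^d$ has a non-resonant coordinate and $|\operatorname{Im}x|\le1/n$, then one of the families $(\operatorname{Re}\varphi_k(x))$ and $(\operatorname{Im}\varphi_k(x))$ is regular, because $|\cos z|\ge|\cos\operatorname{Re}z|$.

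\begin{lem}\label{lem.char}
Fix $A>0$. Let $(Y_k)$ be regular, and let $I$ be a set of at most $A$ indices. Then
\begin{equation}\label{eq.char}
\prod_{k\notin I}|\psi(t\cdot Y_k)|\le C\exp\big(-c\min(|t|,\sqrt n)\big),\qquad|t|\le n^A.
\end{equation}
Consequently, for independent copies $\xi_k$ of $\xi$,
\begin{equation}\label{eq.SB}
\sup_{v\in\R^m}\PP\Big(\Big|\sum_{k\notin I}\xi_kY_k-v\Big|\le\delta\Big)\le C\delta^m,\qquad\delta\ge n^{-A}.
\end{equation}
\end{lem}

\begin{proof}
Esseen's inequality \cite[Lemma 7.17]{TV} bounds the left side of \eqref{eq.SB} by $C\delta^m$ times the integral of the left side of \eqref{eq.char} over $|t|\le1/\delta$. So it suffices to prove \eqref{eq.char}. By (a), there is a set $G$ of at least $cN$ indices on which $|t\cdot Y_k|\ge c|t|$. Let $\tilde a'$ be an independent copy of $\tilde a$, so that $|\psi(v)|^2=\E\cos(v(\tilde a-\tilde a')/\tilde b)$.

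\emph{Low frequencies.} For a large constant $T_0$ and $T_0\le T\le b_n$, Potter's bound gives
\[
\E\big[(\tilde a-\tilde a')^2\mathbf 1_{|\tilde a|,|\tilde a'|\le T}\big]\ge L(T)\ge cL(b_n)T/b_n .
\]
Taking $T=\tilde b/(2\max(1,|v|))$, we get $1-|\psi(v)|^2\ge c\min(v^2,|v|)/N$ for $|v|\le\tilde b/(2T_0)$. Multiplying over $G\setminus I$ proves \eqref{eq.char} for $|t|\le c_0\tilde b$, with $c_0$ small.

\emph{High frequencies.} Let $c_0\tilde b\le|t|\le n^A$. Put $P(k)=(\tilde a-\tilde a')\,t\cdot Y_k/(2\pi\tilde b)$. The product in \eqref{eq.char} is at most $\exp(-4\E\sum_{k\notin I}\dist(P(k),\Z)^2)$. With probability at least $c$, we have $c\le|\tilde a-\tilde a'|\le C$. On this event $|P|\le Cn^A$ everywhere and $|P|\ge c$ on $G$. It is enough to deduce that
\begin{equation}\label{eq.dist}
\sum_k\dist(P(k),\Z)^2\ge cN\rho^{16}\ge cn^{3/5}.
\end{equation}

Let $i$ and $y$ be as in (b). By Dirichlet's theorem, there are integers $p$ and $1\le q\le n^\eta$ such that $\zeta=2qy-2\pi p$ satisfies $|\zeta|\le7n^{-\eta}$. Non-resonance gives $|\zeta|\ge2q\rho/n$. Let $l$ be the least positive integer with $\kappa:=l|\zeta|\ge\rho^2$, and put $h=2ql$. Then
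\[
\rho^2\le\kappa\le7n^{-\eta},\qquad h\le2n^\eta+\rho n=o(n).
\]
The four numbers $e^{\pm\ii hy}-1$ and $e^{\pm\ii h\bar y}-1$ have modulus comparable to $\kappa$.

Fix $k\in G$ and let $v_j=(\mathsf T^{\pm h}-1)^jP(k)$. Here the shift acts on $k_i$, and the sign is $+$ exactly when $k_i\le n/2$, so that for bounded $j$ only indices of $\{1,\dots,n\}^d$ occur. By (b), the sequence $(v_j)$ satisfies the linear recurrence of order four whose characteristic roots are the four numbers above. For $B_j=\max(|v_j|,\dots,|v_{j+3}|)$, reading this recurrence forwards and backwards gives
\[
B_{j+4}\le C\kappa B_j,\qquad B_{j+1}\ge c\kappa^4B_j .
\]
Also $c\le B_0\le Cn^A$. Hence the first $j$ with $B_j\le1/2$ is bounded in terms of $A$ and $d$, and it satisfies $B_j\ge c\kappa^4$. So one of $v_j,\dots,v_{j+3}$ is at distance at least $c\kappa^4$ from $\Z$. This number is a combination, with bounded integer coefficients, of values $P(k')$, where $k'$ differs from $k$ by a bounded multiple of $h$ in the $i$-th coordinate. One of these satisfies $\dist(P(k'),\Z)\ge c\kappa^4$. Each $k'$ arises from boundedly many $k$, and \eqref{eq.dist} follows.
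\end{proof}

\subsection{A local Edgeworth expansion}

Let $\gamma$ be the standard Gaussian density on $\R^{1+d}$, and let $\|p\|=\sup_y(1+|y|)^{d+5}|p(y)|$. Put
\[
\omega(x)=|\mu|\,|\bar X(x)|+\sqrt{\varepsilon_n}\,\Big|\frac1N\sum_kX_k(x)^{\otimes3}\Big|+\varepsilon_n .
\]
The law of $X$ is symmetric. Therefore Lemma \ref{lem.frame}, \eqref{eq.moments} and dominated convergence give
\begin{equation}\label{eq.omega}
\sup\omega\to0,\qquad\int_{(0,\pi)^d}\omega^2=o(\varepsilon_n).
\end{equation}

\begin{lem}\label{lem.edge}
Fix $A\ge d$ and let $\delta=n^{-A}$. Let $x\in(0,\pi)^d$ have a non-resonant coordinate. Let $p_x$ be the density of $\sum_k\xi_kX_k(x)+\delta g$, where $g$ is independent with density $\gamma$. Then, uniformly in $x$,
\[
\|p_x-\gamma-q_x\|\le C\omega(x)^2+o(1/N),\qquad\|q_x\|\le C\omega(x),
\]
for a function $q_x$ whose even part is
\begin{equation}\label{eq.even}
\sum_k\E\Big[\frac{\gamma(\cdot-\xi X_k)+\gamma(\cdot+\xi X_k)}2-\gamma\Big]-\frac{N\E[\xi^2]}2\Delta\gamma-\frac1{8N^2}\sum_k\partial_{X_k}^4\gamma .
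\end{equation}
If one index is omitted from the sum, the resulting density $p_x'$ satisfies $\|p_x'-\gamma\|=o(1)$ uniformly.
\end{lem}

\begin{proof}
Let $e(z)=e^{\ii z}-1-\ii z+z^2/2$. We define $q_x$ by its Fourier transform $Q(t)e^{-|t|^2/2}$, where
\[
Q(t)=\ii\mu\,t\cdot\bar X+\sum_k\E[e(\xi\,t\cdot X_k)]-\frac1{8N^2}\sum_k(t\cdot X_k)^4 .
\]
Formula \eqref{eq.even} follows from \eqref{eq.ortho}. The norm $\|\cdot\|$ is controlled by the $L^1$ norms of the derivatives of order at most $d+5$ of the Fourier transform. We allow complex $t$ with $|\operatorname{Im}t|\le1$, so that Cauchy's formula turns bounds on functions into bounds on derivatives. Write $\langle t\rangle=1+|t|$. Since $e(z)=-\ii z^3/6+O(|z|^4)$ on horizontal strips, we have $|Q(t)|\le C\omega\langle t\rangle^4$. This gives the bound on $\|q_x\|$.

Suppose that $|t|\le2\omega^{-1/8}$, so that $|t|\le CN^{1/8}$, and let $v=t\cdot X_k$. By \eqref{eq.moments},
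\[
\psi(v)-1=\frac{\ii\mu v}N-\frac{v^2}{2N}-\frac{\mu^2v^2}{2N^2}+\E[e(v\xi)]=-\frac{v^2}{2N}+o\Big(\frac{\langle t\rangle^3}N\Big).
\]
Hence $\log\psi(v)=\psi(v)-1-v^4/(8N^2)+o(\langle t\rangle^6/N^2)$. Summing over $k$ and exponentiating, we obtain
\[
e^{-\delta^2t\cdot t/2}\prod_k\psi(t\cdot X_k)=e^{-t\cdot t/2}\Big(1+Q(t)+O(\omega^2\langle t\rangle^8)+o(\langle t\rangle^6/N)\Big).
\]

Now let $t$ be real with $|t|\ge\omega^{-1/8}$. For real $v$ and fixed $l\ge1$, we have $|\psi^{(l)}(v)|\le C(1+|v|)/N$. By Leibniz's rule and \eqref{eq.char}, the derivatives of order at most $d+5$ of $\prod_k\psi(t\cdot X_k)$ are bounded by $C\langle t\rangle^{d+5}\exp(-c\min(|t|,\sqrt n))$ for $|t|\le n^{A+1}$. For larger $|t|$ they are bounded by $C\langle t\rangle^{d+5}$, and we use the factor $e^{-\delta^2|t|^2/2}$. Since $\omega\ge c/N$, the whole range contributes $O(\omega^2)$. So do the Fourier transforms of $\gamma$ and $q_x$ on this range.

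Omitting an index multiplies the product by $1+O(\langle t\rangle^3/N)$ in the first range, and does not affect the bounds in the second.
\end{proof}

\section{A Kac--Rice formula for general coefficients}\label{sec.KR}

Let $\mathcal Q$ be the union of the closed cubes of side $4\rho/n$ centered at the points of $(\mathcal R\cap[0,\pi])^d$. There are at most $Cn^{2\eta d}=Cn^{1/100}$ such cubes, so $\Vol(\mathcal Q)=o(1/N)$. We set $\Omega=K\setminus\mathcal Q$. For functions $p_1,\dots,p_r$ on $\R\times\R^d$, define
\[
\J_x(p_1,\dots,p_r)=\int_{(\R^d)^r}|\Lambda(x)w_1\wedge\dots\wedge\Lambda(x)w_r|\prod_jp_j(0,w_j)\,dw .
\]
This form is symmetric, multilinear and bounded by $C\prod_j\|p_j\|$. It vanishes if one of the $p_j$ is odd. The aim of this section is the following statement.

\begin{prop}\label{prop.KR}
There is $A=A(d)\ge d$ with the following property. Let $\delta=n^{-A}$, and let $p_{j,x}$ be the density of $(F_j(x),W_j(x))+\delta g$. Then
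\[
n^{-r}\,\E[V_K(F)]-\int_\Omega\J_x(p_{1,x},\dots,p_{r,x})\,dx
\]
is $o(1/N)$ if $F$ is of type $0$, and $o(1)$ if $F$ is of type $1$.
\end{prop}

\subsection{Geometric considerations}

We begin with a deterministic bound.

\begin{lem}\label{lem.bezout}
Let $P=(P_1,\dots,P_r)$ be polynomials of degree at most $2dn$ in $\cos x_1,\dots,\cos x_d$, and let $B\subset[0,\pi]^d$ be a Borel set. For $I\subset\{1,\dots,d\}$ with $|I|=d-r$, let $\nu_I(y)$ be the number of isolated points of $\{P=0,\ x_I=y\}$ that lie in $B$. Then
\[
V_B(P)\le\sum_I\int_{\R^{d-r}}\nu_I(y)\,dy,\qquad\nu_I\le Cn^r .
\]
In particular $V_B(P)\le Cn^r(\operatorname{diam}B)^{d-r}$.
\end{lem}

\begin{proof}
A real analytic set is a locally finite union of submanifolds, and $Z(P)$ only meets those of dimension at most $d-r$. On a submanifold of dimension $d-r$, the Jacobians of the projections $x\mapsto x_I$ have sum at least one. By the area formula, $V_B(P)$ is therefore at most $\sum_I\int\#(Z(P)\cap B\cap\{x_I=y\})\,dy$. Now $Z(P)$ is covered by countably many open sets in which $\{P=0\}$ has finite measure. For almost every $y$, the fiber is finite in each of them, so the points counted are isolated.

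In the variables $\cos x_i$, $i\notin I$, the fiber is the intersection of $[-1,1]^r$ with an algebraic set of degree $O(n)$. It has $O(n^r)$ connected components by Milnor's bound \cite{Mil}.
\end{proof}

Near a resonant point, we need to replace $n^r$ by a power of $\log n$. The next lemma is a form of the construction of Weierstrass polydiscs, see \cite{Bin}. We include a proof. For the facts on complex analytic sets used below, we refer to \cite{Chi}.

\begin{lem}\label{lem.weier}
Let $M\ge2$, and let $\Phi$ be holomorphic on the ball $B(\varrho)\subset\CC^m$. Assume that $0<\sup|\Phi|\le e^M|\Phi(z_0)|$ for some $z_0$ with $|z_0|=\varrho/2$. Then there is a disc $D$ centered at $0$ in a complex line, of radius between $\varrho/8$ and $\varrho/4$, with the following property. If $B'$ is the ball of radius $c\varrho/M$ in the orthogonal complement of this line, then $\Phi$ has no zero on $B'\times\partial D$, and at most $CM^{2m}$ zeros on each disc $\{z'\}\times D$, $z'\in B'$. The constants depend only on $m$.
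\end{lem}

\begin{proof}
We may assume that $\varrho=1$ and $\sup|\Phi|=1$. By Poisson's inequality at $z_0$, the averages of $\log|\Phi|$ on spheres of radius between $3/4$ and $1$ are at least $-CM$. Hence $\Delta\log|\Phi|$ has mass at most $CM$ in $B(3/4)$. In other words, the zero set $\Sigma$ has $(2m-2)$-volume at most $CM$ there, counted with multiplicity.

By Lelong's bound, a ball of radius $\tau$ centered on $\Sigma$ contains a volume at least $c\tau^{2m-2}$ of $\Sigma$. So, for small $\tau$, the set $\Sigma\cap B(1/2)$ is covered by $CM\tau^{2-2m}$ balls of radius $\tau$. The union of its rotations by all $e^{\ii\theta}$ is then covered by $CM\tau^{1-2m}$ balls of radius $2\tau$. The $\tau$-neighborhood of this union has volume at most $CM\tau$. For $\tau=c/M$, it therefore misses some point $v$ with $1/8\le|v|\le1/4$.

Take $D=\{\zeta v:|\zeta|<1\}$. Its boundary is at distance at least $\tau$ from $\Sigma$. By the argument principle, the number $\nu$ of zeros on $\{z'\}\times D$, with multiplicity, is constant for $z'\in B'$. Projecting $\Sigma$ on $B'$ gives $\nu\tau^{2m-2}\le CM$.
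\end{proof}

\begin{lem}\label{lem.elim}
There is $C_*=C_*(d)$ with the following property. Let $M\ge2$, and let $G_1,\dots,G_d$ be independent random holomorphic functions on the unit ball of $\CC^d$, bounded by $e^M$. Assume that
\[
\PP(|G_j(z)|<e^{-M})\le p\qquad\text{for all $j$ and all $z$ with }M^{-C_*}\le|z|<1 .
\]
Then, with probability at least $1-M^{C_*}p$, they have at most $M^{C_*}$ common zeros in $B(M^{-C_*})$.
\end{lem}

\begin{proof}
Define $\varrho_0=\nu_0=1$ and
\[
M_j=2M\nu_j,\qquad\varrho_{j+1}=c\varrho_j/M_j,\qquad\nu_{j+1}=CM_j^{2d}\nu_j ,
\]
with the constants of Lemma \ref{lem.weier}. For $j\le d$, the numbers $\nu_j$ and $1/\varrho_j$ are bounded by a fixed power of $M$.

We construct by induction an orthogonal product $U_j=B_j\times D_j\times\dots\times D_1$, depending only on $G_1,\dots,G_j$. Here $B_j$ is a centered ball of radius $\varrho_j$ and complex dimension $d-j$, and $D_i$ is a centered disc of radius at least $\varrho_i$. We require that $\Sigma_j=U_j\cap\{G_1=\dots=G_j=0\}$ project properly to $B_j$, with at most $\nu_j$ points in each fiber. We start with $U_0=B(1)$.

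Suppose that $U_j$ is constructed, with $j<d$, and fix $G_1,\dots,G_j$. Every component of $\Sigma_j$ has dimension at least $d-j$. So $\Sigma_j$ is either empty or a branched covering of $B_j$ with at most $\nu_j$ sheets. Let $\Phi(z')$ be the product of the values of $G_{j+1}$ on the fiber of $z'\in B_j$, with multiplicities, an empty product being $1$. This function is holomorphic and bounded by $e^{M\nu_j}$.

Fix $z_0\in B_j$ with $|z_0|=\varrho_j/2$. The points of its fiber have norm at least $\varrho_j/2\ge M^{-C_*}$, and they do not depend on $G_{j+1}$. Hence $|\Phi(z_0)|\ge e^{-M\nu_j}$ with conditional probability at least $1-\nu_jp$. In that case Lemma \ref{lem.weier}, with parameter $M_j$, provides $B_{j+1}\times D_{j+1}\subset B_j$. The set $\Sigma_{j+1}$ is closed in $U_{j+1}$ and lies in $\Sigma_j$ above the zeros of $\Phi$, so it has the required properties.

At the last step, $U_d$ contains $B(\varrho_d)$ and $\#\Sigma_d\le\nu_d$.
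\end{proof}

\subsection{The resonant cubes}

\begin{lem}\label{lem.res}
The quantity $n^{-r}\E[V_{K\cap\mathcal Q}(F)]$ is $o(1/N)$ for type $0$, and $o(1)$ for type $1$.
\end{lem}

\begin{proof}
Consider one cube, with center $x_0$, and let $B$ be its intersection with $K$. Put $M=\log^2n$ and
\[
G_j(z)=\sum_ks_{j,k}\,\varphi_k(x_0+z/n),\qquad j\le r .
\]
Given $I$ with $|I|=d-r$, complete this list with the functions $z_i-y_i$, $i\in I$, where the $y_i$ are independent and uniform in $[-2\rho,2\rho]$. All these functions are bounded by $e^M$ on the unit ball.

The points of $\mathcal R$ are $\pi n^{-2\eta}$-separated. So $x_0+z/n$ has a non-resonant coordinate whenever $M^{-C_*}\le|z|<1$. By \eqref{eq.SB}, the hypothesis of Lemma \ref{lem.elim} holds with $p=n^{-2d}$ for $G_1,\dots,G_r$. It is clear for the added functions. Combining Lemmas \ref{lem.bezout} and \ref{lem.elim}, we get
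\[
\E[V_B(F)]\le Cn^{r-d}M^{C_*}\big(P_0+n^{r-2d}\big),
\]
where $P_0$ is the probability that $G_1$ vanishes somewhere in $[-2\rho,2\rho]^d$. Summing over the $O(n^{1/100})$ cubes settles type $1$.

For type $0$, we have $\E|G_1(z)|^2\le C$ on the unit ball. By Cauchy's estimates, $S=\sup_{B(1/2)}|\nabla G_1|$ has bounded mean. Let $z_1=(\rho,0,\dots,0)$, so that $x_0+z_1/n$ has a non-resonant coordinate. A zero in $[-2\rho,2\rho]^d$ forces $|G_1(z_1)|\le C\rho S$. Thus
\[
P_0\le\PP(|G_1(z_1)|\le\sqrt\rho)+\PP(S\ge c/\sqrt\rho)\le C\sqrt\rho=Cn^{-1/80}.
\]
This suffices, since $1/80>1/100$.
\end{proof}

\subsection{The non-resonant region}

\begin{proof}[Proof of Proposition \ref{prop.KR}]
By Lemma \ref{lem.res}, it remains to treat $V_\Omega(F)$. Let $J=|\nabla F_1\wedge\dots\wedge\nabla F_r|$. In this proof, $C_1,C_2,\dots$ are exponents depending only on $d$. Deterministically, the $C^2$ norm of $F$, the function $J$ and its Lipschitz constant are at most $n^{C_1}$. We take $\tau=n^{-A'}$ with $A'$ large in terms of $d$, and then $\delta=n^{-A}$ with $A$ large in terms of $A'$.

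\emph{Step 1: degenerate zeros are rare.} Let $\Omega'$ be the set of points of $(0,\pi)^d$ within distance $\tau$ of $\Omega$. All of them have a non-resonant coordinate. Let $D(x)=\dist(x,\R^d\setminus\Omega)$, and let $\mathcal B(x)$ be the event that $D(x)\le2\tau$ or $J(x)\le3\tau^{2r}$. We claim that
\begin{equation}\label{eq.rare}
\int_{\Omega'}\PP\big(|F(x)-y|\le\vartheta,\ \mathcal B(x)\big)\,dx\le Cn\tau\vartheta^r,\qquad y\in\R^r,\ \vartheta\ge\delta .
\end{equation}
By a covering argument we may assume $\vartheta=\delta$. The points of $\Omega'$ with $D\le2\tau$ fill a volume at most $Cn\tau$, and \eqref{eq.SB} handles them.

If $D(x)>2\tau$, then $n\lambda_n(x_i)\ge\tau$ for all $i$ by Lemma \ref{lem.frame}. So $\mathcal B(x)$ implies $|W_1\wedge\dots\wedge W_r|\le3\tau^r$. Hence some $W_j$ is within $3\tau$ of the span of $W_1,\dots,W_{j-1}$. In particular $|e_j\cdot W_j|\le3\tau$, where $e_j$ is a unit vector orthogonal to this span, chosen as a function of $W_1,\dots,W_{j-1}$. Condition on $F_1,\dots,F_{j-1}$ and apply \eqref{eq.SB} to the family $(X_k^0,e_j\cdot X_k')$. The event $\{|F_j-y_j|\le\delta,\ |e_j\cdot W_j|\le3\tau\}$ then has probability at most $C\delta\tau$. Each other component contributes a factor $C\delta$, and \eqref{eq.rare} follows.

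\emph{Step 2: a cutoff.} Choose smooth functions $\chi_0,\chi$ with values in $[0,1]$ as follows. The function $\chi_0$ is supported in the interior of $\Omega$, equals $1$ where $D\ge\tau$, and has gradient $O(1/\tau)$. The function $\chi$ vanishes on $[0,1]$ and equals $1$ on $[2,\infty)$. Set
\[
\Theta=\chi_0\cdot\chi(J/\tau^{2r}),\qquad v(y)=\int_{\{F=y\}}\Theta\,d\mathcal H^{d-r}.
\]
Suppose that $x_0\in Z(F)\cap\Omega$ and $\Theta(x_0)<1$. Then every $x\in(0,\pi)^d$ within distance $\delta$ of $x_0$ satisfies $\mathcal B(x)$ and $|F(x)|\le n^{C_1}\delta$. By Fubini's theorem and Lemma \ref{lem.bezout} for balls of radius $\delta$,
\[
0\le V_\Omega(F)-v(0)\le Cn^r\delta^{-r}\Vol\{x\in\Omega':|F(x)|\le n^{C_1}\delta,\ \mathcal B(x)\}.
\]
By \eqref{eq.rare}, the expectation of the right side is $O(n^{C_2}\tau)$.

\emph{Step 3: averaging over the level.} Let $\Xi_j$ be the $j$-th column of $F'^T(F'F'^T)^{-1}$, where $F'$ is the Jacobian matrix of $F$. The coarea formula and an integration by parts give
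\[
\partial_jv(y)=\int_{\{F=y\}}J^{-1}\operatorname{div}(\Theta J\,\Xi_j)\,d\mathcal H^{d-r}.
\]
Near each of its points, $\{F=y\}$ coincides with the common zero set of the polynomials $(\sigma F_j)^2-y_j^2\sigma^2$. By Lemma \ref{lem.bezout}, its regular part in $[0,\pi]^d$ has volume at most $Cn^r$. Since $J\ge\tau^{2r}$ on the support of $\Theta$, we get $|\nabla v|\le(n/\tau)^{C_3}$. Let $\gamma_\delta$ be the centered Gaussian density on $\R^r$ with covariance $\delta^2\mathrm{Id}$. Then
\[
v(0)=\int v\,\gamma_\delta+O\big((n/\tau)^{C_3}\delta\big)=\int_\Omega\Theta J\,\gamma_\delta(F)\,dx+O\big((n/\tau)^{C_3}\delta\big).
\]

Cover $\R^r$ by cubes of side $\delta$ and apply \eqref{eq.rare} to each. This shows that removing $\Theta$ changes the expectation of the last integral by $O(n^{C_4}\tau)$. In the same way, \eqref{eq.SB} gives $\E[\gamma_\delta(F(x))]\le C$. So replacing each $W_j$ by $W_j+\delta g_j$ in $J=n^r|\Lambda W_1\wedge\dots\wedge\Lambda W_r|$, with independent standard Gaussian vectors $g_j$, costs $O(n^{C_5}\delta)$. After this replacement, the expectation of the integrand is exactly $n^r\J_x(p_{1,x},\dots,p_{r,x})$. By the choice of $A'$ and $A$, all the errors are $o(1/N)$.
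\end{proof}

\section{The global expansion}\label{sec.global}

\subsection{The Gaussian case}

For $y=(u,w)\in\R\times\R^d$ and independent standard Gaussian vectors $g_j$ of $\R^d$, let
\begin{equation}\label{eq.h}
h_x(y):=\J_x(\gamma(\cdot-y),\gamma,\dots,\gamma)=\frac{e^{-u^2/2}}{(2\pi)^{r/2}}\,\E\big|\Lambda(g_1+w)\wedge\Lambda g_2\wedge\dots\wedge\Lambda g_r\big| .
\end{equation}
This function is even and smooth in $y$, and its derivatives are jointly continuous in $(\Lambda,y)$. When $\Lambda=\mathrm{Id}/\sqrt3$, it equals $C_{d,r}H(y)$. This follows from rotation invariance and from the fact that $|g_1\wedge\dots\wedge g_r|$ is a product of independent chi variables with $d,\dots,d-r+1$ degrees of freedom. By Lemma \ref{lem.frame},
\[
m_n:=\int_\Omega h_x(0)\,dx\longrightarrow C_{d,r}\Vol(K).
\]

By homogeneity, $\J_x(s^{-d-1}\gamma(\cdot/s),\gamma,\dots,\gamma)$ does not depend on $s>0$. Differentiating at $s=1$ gives
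\begin{equation}\label{eq.scale}
\Delta h_x(0)=\J_x(\Delta\gamma,\gamma,\dots,\gamma)=0 .
\end{equation}
This cancellation is the reason why $\varepsilon_n$ involves fourth powers rather than squares.

The next lemma is only needed for Corollary \ref{cor.plane}. Its univariate analogue is contained in the expansion of Wilkins \cite{Wil}.

\begin{lem}\label{lem.gauss}
If $d=2$, $r=1$ and $K=[0,\pi]^2$, then $nm_n-\pi^2n/(2\sqrt3)$ converges to a finite limit $A_0$.
\end{lem}

\begin{proof}
Let $\nu=(n+1)(2n+1)/6$, $\Phi(p,q)=\E\sqrt{pg_1^2+qg_2^2}$ with $g_1,g_2$ independent standard Gaussian variables, and $e=n^2\lambda_n^2/\nu-1$. Then
\[
nm_n=\sqrt{\frac\nu{2\pi}}\int_K\Phi(1+e(x_1),1+e(x_2))\,dx+o(1).
\]
In terms of $D(y)=n^{-1}\sum_k\cos(2ky)$, we have
\[
1+e=\frac{1+D''/(4\nu)}{1+D}-\frac{D'^2}{4\nu(1+D)^2}.
\]
The function $e_0=D''/(4\nu)-D$ has zero integral on $[0,\pi]$. For $z=ny\le n\pi/2$, we have $e=O(\min(1,z^{-1}))$ and $e-e_0=O(\min(1,z^{-2}))$.

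Since $|\partial_p\partial_q\Phi|\le C(pq)^{-3/4}$, we have for $e_1,e_2\ge-1$
\[
\Phi(1+e_1,1+e_2)=\Phi(1+e_1,1)+\Phi(1,1+e_2)-\Phi(1,1)+O(|e_1e_2|).
\]
The remainder contributes $O(n^{-1}\log^2n)$ to $nm_n$. Next, the function $\Phi(1+e,1)-\Phi(1,1)-\partial_p\Phi(1,1)e_0$ is symmetric about $\pi/2$. It is $O(\min(1,z^{-2}))$, and it converges for each fixed $z$. By dominated convergence, $n$ times its integral over $[0,\pi]$ converges. We conclude with $\Phi(1,1)=\sqrt{\pi/2}$ and $\sqrt{3\nu}=n+3/4+o(1)$.
\end{proof}

\subsection{The effect of one coefficient}

Define
\[
\Upsilon_n(s)=\frac1{Nm_n}\sum_k\int_\Omega h_x(sX_k(x))\,dx-1 .
\]
We need its limit uniformly in $s\in\R$. For large $s$ we use the envelope
\[
\mathcal E_s(\theta)=\frac{1+|s\nabla_\theta X^0(\theta)|}{(1+|sX^0(\theta)|)^2}.
\]
It is $\pi$-periodic in each variable. Its mean is bounded uniformly in $s$, because $X^0$ is monotone in each $\theta_i\in[0,\pi]$ and $(1+|u|)^{-2}$ is integrable. Write $kx=(k_ix_i)_i$. From $X_k^0=\varphi_k/\sigma$, $\Lambda X_k'=\nabla X_k^0/n$ and $|\nabla\sigma|\le Cn$, we obtain
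\begin{equation}\label{eq.env}
h_x(sX_k(x))\le C\,\frac{1+|s\Lambda X_k'(x)|}{(1+|sX_k^0(x)|)^3}\le C\mathcal E_s(kx),\qquad x\in(0,\pi)^d .
\end{equation}

\begin{lem}\label{lem.Psi}
We have $\Psi_d(s)=c_ds^4+O(s^6)$ and $|\Psi_d(s)|+|s\Psi_d'(s)|\le C\min(1,s^4)$. Moreover $\Upsilon_n^{(4)}(0)\to24c_d$ and, uniformly in $s\in\R$,
\[
\Upsilon_n(s)=\Psi_d(s)+o(1)\min(1,s^4).
\]
\end{lem}

\begin{proof}
By Lemma \ref{lem.frame} and dominated convergence, each derivative of $\Upsilon_n$ converges pointwise to that of $\Psi_d$. The convergence is locally uniform, since the next derivative is locally bounded uniformly in $n$. The function $\Upsilon_n$ is even and vanishes at $0$, and $\Upsilon_n''(0)=0$ by \eqref{eq.ortho} and \eqref{eq.scale}. Taylor's formula now gives all the claims for $|s|\le1$, except for the value of $c_d$.

To compute it, we use
\[
\frac{\E|g+w|}{\E|g|}=1+\frac{|w|^2}{2d}-\frac{|w|^4}{8d(d+2)}+O(|w|^6).
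\]
Let $X^i$ and $X^j$ be distinct coordinates of $X'$. The means of $(X^0)^4$, $(X^0X^i)^2$, $(X^i)^4$ and $(X^iX^j)^2$ are $(3/2)^d$ times $1$, $1/3$, $9/5$ and $1/9$ respectively. So the coefficient of $s^4$ in $\Psi_d$ is
\[
\E\Big[\frac{(X^0)^4}8-\frac{(X^0)^2|X'|^2}{4d}-\frac{|X'|^4}{8d(d+2)}\Big]=\Big(\frac32\Big)^d\Big(\frac1{24}-\frac{9/5+(d-1)/9}{8(d+2)}\Big)=c_d .
\]

Let now $|s|\ge1$. The functions $H(sX)$, $s\,\partial_s[H(sX)]$ and $\partial_{t_i}[H(sX)]$ are all $O(\mathcal E_s(\theta))$. Hence $\Psi_d$ and $s\Psi_d'$ are bounded. Also, the mean $\bar H_s(t)$ of $H(sX(t,\theta))$ over $\theta$ is bounded and Lipschitz in $t$, uniformly in $s$.

Fix $k$ with all $k_i\ge\sqrt n$, and tile $[0,\pi]^d$ by boxes with sides $\pi/k_i$. These are period cells of both $\mathcal E_s(kx)$ and $H(sX(k/n,kx))$. Call a cell interior if it lies in $\Omega$, at distance at least $n^{-1/2}$ from the boundary of $[0,\pi]^d$. On such a cell, Lemma \ref{lem.frame}(i) and \eqref{eq.h} give, uniformly in $s$ and $k$,
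\[
h_x(sX_k(x))=C_{d,r}H(sX(k/n,kx))+o(1)\,\mathcal E_s(kx).
\]
The other cells that meet $K$ lie within $Cn^{-1/2}$ of $\partial K\cup\mathcal Q$. Their total volume is $o(1)$, and by \eqref{eq.env} so is their contribution. Thus
\[
\int_\Omega h_x(sX_k(x))\,dx=C_{d,r}\Vol(K)\,\bar H_s(k/n)+o(1).
\]
There are $o(N)$ other indices $k$, and for them the integral is $O(1)$ by \eqref{eq.env}. Averaging over $k$ gives a Riemann sum of $\bar H_s$, so $\Upsilon_n(s)=\Psi_d(s)+o(1)$ uniformly.
\end{proof}

\subsection{End of the proof}

\begin{proof}[Proof of Theorem \ref{thm.main}]
Let first $F$ be of type $0$. By Lemma \ref{lem.edge} and multilinearity,
\[
\J_x(p_x,\dots,p_x)=h_x(0)+r\J_x(q_x,\gamma,\dots,\gamma)+O(\omega(x)^2)+o(1/N).
\]
Only the even part \eqref{eq.even} of $q_x$ contributes, and its Laplacian term disappears by \eqref{eq.scale}. We integrate over $\Omega$ and use Proposition \ref{prop.KR}, \eqref{eq.omega} and Lemma \ref{lem.Psi}. This gives
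\begin{align}
\frac{\E[V_K(F)]}{n^rm_n}&=1+rN\,\E[\Upsilon_n(\xi)]-\frac{r\Upsilon_n^{(4)}(0)}{8N}+o(\varepsilon_n)\notag\\
&=1+rN\,\E[\Psi_d(\xi)]-\frac{3rc_d}N+o(\varepsilon_n).\label{eq.type0}
\end{align}

Let next $F$ be of type $1$, with the value $s$ at position $(j,k)$. Then $p_{j,x}=p_x'(\cdot-sX_k)$, and the other densities equal $p_x$. Since $\|p_x'-\gamma\|+\|p_x-\gamma\|=o(1)$,
\[
\big|\J_x(p_{1,x},\dots,p_{r,x})-h_x(sX_k)\big|\le o(1)\,\frac{1+|s\Lambda X_k'|}{(1+|sX_k^0|)^3}.
\]
By \eqref{eq.env}, the integral of the right side is $o(1)$. Hence the average over the $rN$ positions of $\E[V_K(F)]/(n^rm_n)$ is
\begin{equation}\label{eq.type1}
1+\Upsilon_n(s)+o(1)=1+\Psi_d(s)+o(1),\qquad\text{uniformly in }|s|\le N^3 .
\end{equation}

We return to $f_n$, which has the same zeros as $F=f_n/(\tilde b\sigma)$. Let $P_n=rN\,\PP(|a|>b_n)\le r\varepsilon_n$. With probability $1-P_n+O(\varepsilon_n^2)$, no coefficient exceeds $b_n$ in modulus, and conditionally on this event $F$ is of type $0$. With probability $P_n+O(\varepsilon_n^2)$, exactly one coefficient does. Its position is then uniform. Conditionally on its position and value, $F$ is of type $1$, unless this value exceeds $N^3\tilde b$ in modulus, an event of probability $O(N^{-2})$. The remaining event has probability $O(\varepsilon_n^2)$. Since $V_K(f_n)\le Cn^r$ by Lemma \ref{lem.bezout}, we deduce from \eqref{eq.type0} and \eqref{eq.type1} that
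\begin{align*}
\frac{\E[V_K(f_n)]}{n^rm_n}={}&(1-P_n)\Big(1+rN\,\E[\Psi_d(\xi)]-\frac{3rc_d}N\Big)\\
&+P_n+rN\,\E\big[\Psi_d(a/\tilde b)\mathbf 1_{|a|>b_n}\big]+o(\varepsilon_n)\\
={}&1+r\Big(N\,\E[\Psi_d(a/\tilde b)]-\frac{3c_d}N\Big)+o(\varepsilon_n).
\end{align*}
The bound on $s\Psi_d'$ allows us to replace $\tilde b$ by $b_n$, at the cost of $o(\varepsilon_n)$.

If $\E[a^2]=1$ and $\E[a^4]<\infty$, then $\varepsilon_n=O(1/N)$, and $N^2\E[\Psi_d(a/b_n)]\to c_d\E[a^4]$ by dominated convergence. In particular, for Gaussian coefficients,
\begin{equation}\label{eq.G}
\E[V_K(f_n^G)]=n^rm_n(1+o(1/N)).
\end{equation}
Since $m_n$ does not depend on the law, all the assertions of the theorem follow.
\end{proof}

\begin{rem}\label{rem.power}
Suppose that $\E[a^2]=1$ and $\PP(|a|>t)\sim\kappa t^{-\alpha}$, with $\kappa>0$ and $2<\alpha<4$. Then $\varepsilon_n$ is of order $N^{1-\alpha/2}$. Writing $\E[\Psi_d(a/b)]=\int_0^\infty\Psi_d'(s)\PP(|a|>bs)\,ds$, we get
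\[
N^{\alpha/2-1}R_n\longrightarrow r\kappa\alpha\int_0^\infty\Psi_d(s)s^{-\alpha-1}ds .
\]
The integral is analytic in $\alpha\in(0,4)$ and has a pole at $4$. It therefore has finitely many zeros in $[2,4)$.
\end{rem}

\section{Optimality of the rate}\label{sec.opt}

\subsection{The sign of a Mellin transform}

\begin{lem}\label{lem.mellin}
If $d\le2$, then $\int_0^\infty\Psi_d(s)s^{-\alpha-1}ds<0$ for all $\alpha\in[2,4)$.
\end{lem}

\begin{proof}
For $\tau\in\R^d$, let $Y_\tau=(X^0+\tau\cdot X')/\sqrt{1+|\tau|^2}$, so that $\E[Y_\tau^2]=1$. Up to positive constants, $|w|$ equals $\int(1-\cos\tau\cdot w)|\tau|^{-d-1}d\tau$, and $e^{-u^2/2}$ equals $\int_0^\infty e^{-z^2/2}\cos(zu)\,dz$. After replacing $\tau$ by $z\tau$, this gives
\[
H(u,w)=c\int_{\R^d}\int_0^\infty e^{-z^2/2}\cos(zu)\big(1-e^{-z^2|\tau|^2/2}\cos(z\tau\cdot w)\big)\frac{dz}z\,\frac{d\tau}{|\tau|^{d+1}} .
\]
Take $(u,w)=sX$ and average, using that $(X^0,-X')$ has the law of $X$. Then subtract the value at $s=0$ and rescale $z$ in the second term. We obtain
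\[
\Psi_d(s)=c\int_{\R^d}\int_0^\infty e^{-z^2/2}\,\E\big[q(szY_0)-q(szY_\tau)\big]\frac{dz}z\,\frac{d\tau}{|\tau|^{d+1}},
\]
where $q(z)=\cos z-1+z^2/2\ge0$; the quadratic terms cancel because $\E[Y_\tau^2]=1$.

The function $\tau\mapsto\E[q(zY_\tau)]$ is even. By Taylor's formula, $|\E[q(zY_0)-q(zY_\tau)]|\le C\min(1,|\tau|^2)\min(z^2,z^4)$. So Fubini's theorem applies for $2<\alpha<4$, and gives
\[
\int_0^\infty\frac{\Psi_d(s)}{s^{\alpha+1}}ds=-c\int_0^\infty e^{-z^2/2}z^{\alpha-1}dz\int_0^\infty\frac{q(z)}{z^{\alpha+1}}dz\int_{\R^d}\frac{\E|Y_\tau|^\alpha-\E|Y_0|^\alpha}{|\tau|^{d+1}}d\tau .
\]
The middle integral is at least $c/(\alpha-2)$. Put $\beta=\alpha/2\in(1,2)$ and $v=|\tau|^2/(1+|\tau|^2)$. From now on, expectations include a uniform average over the direction of $\tau$. We shall prove that
\begin{equation}\label{eq.ratio}
\frac{\E|Y_\tau|^\alpha}{\E|Y_0|^\alpha}-1\ge c\,(\beta-1)\,v^2,
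\end{equation}
with $c$ independent of $\beta$. The Mellin transform is then bounded above by a negative constant on $(2,4)$, and also at $\alpha=2$ by continuity.

If $d=1$, the ratio in \eqref{eq.ratio} is $\E[x^\beta]$, where $x=1+v(3t_1^2-1)\le3$ has mean one. So \eqref{eq.ratio} follows from Taylor's formula.

Let $d=2$ and $\tau=|\tau|(\cos\phi,\sin\phi)$. Put
\[
S_1=3t_1^2\cos^2\phi,\quad S_2=3t_2^2\sin^2\phi,\quad S=S_1+S_2,\quad x=1+v(S-1),\quad y=2v\sqrt{S_1S_2}.
\]
The angles $\theta_1\pm\theta_2$ are independent and uniform modulo $2\pi$. Expanding $Y_\tau$ in these angles shows that, given $t$ and $\phi$, it has the law of $\sqrt{x+y}\cos\theta+\sqrt{x-y}\cos\theta'$, with $\theta,\theta'$ independent and uniform. This is the real part of a rotation invariant complex variable, whose squared modulus has the law of $2x+2\sqrt{x^2-y^2}\cos\theta$. Therefore
\[
\frac{\E|Y_\tau|^\alpha}{\E|Y_0|^\alpha}=\E\Big[x^\beta\,\frac{G(1-y^2/x^2)}{G(1)}\Big],\qquad G(z):=\E\big[(1+\sqrt z\cos\theta)^\beta\big].
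\]
All the coefficients $\binom\beta{2j}$ are non-negative, so $G$ is convex on $[0,1]$. Wallis' recursion gives $G'(1)/G(1)=\beta(\beta-1)/(4\beta-2)\le\beta(\beta-1)/2$. Hence the left side of \eqref{eq.ratio} is at least
\begin{equation}\label{eq.two}
\E[x^\beta]-1-\frac{\beta(\beta-1)}2\,\E[x^{\beta-2}y^2].
\end{equation}

We have $x^{\beta-2}\le(\beta-1)+(2-\beta)/x$ and $1/x\le1-v+v/S$. So $x^{\beta-2}$ is at most a deterministic convex combination of $1$ and $1/S$. Now $\E[4S_1S_2]=1/2$. Also $\E[4S_1S_2/S]\le\E[4\cos^2\phi\sin^2\phi]=1/2$, by concavity of $S_1S_2/(S_1+S_2)$ and Jensen's inequality given $\phi$. Thus $\E[x^{\beta-2}y^2]\le v^2/2$.

On the other hand, $\E[S]=1$, $\E[(S-1)^2]=3/5$ and $\E[(S-1)^3]=2/7$. We apply Taylor's formula, then Jensen's inequality for the convex function $z^{\beta-2}$ and the weight $(1-u)(S-1)^2$:
\begin{align*}
\E[x^\beta]-1&=\beta(\beta-1)v^2\int_0^1(1-u)\,\E\big[(S-1)^2(1+uv(S-1))^{\beta-2}\big]du\\
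&\ge\frac{\beta(\beta-1)}2v^2\cdot\frac35\Big(1+\frac{10v}{63}\Big)^{\beta-2}\ge\frac{\beta(\beta-1)}2v^2\cdot\frac{189}{365}.
\end{align*}
Since $189/365>1/2$, inserting these two bounds in \eqref{eq.two} proves \eqref{eq.ratio}.
\end{proof}

\subsection{From the error to the tail}

The last step is a Mercerian argument, in the spirit of the Drasin--Shea theorem \cite[Chapter 5]{BGT}. We show that $-\Psi_d$ becomes positive after a suitable average over scales.

\begin{lem}\label{lem.weight}
Let $d\le2$. There are $\alpha_0\in(1,2)$ and a function $W(y)$ comparable to $\min(y^5,y^{\alpha_0})$ such that
\[
-\int_0^\infty\Psi_d(s)\,W(y/s)\frac{ds}s\ge c\min(y^4,y^{\alpha_0}),\qquad y>0 .
\]
\end{lem}

\begin{proof}
Since $c_d<0$, we have $-\Psi_d(s)\ge cs^4$ near $0$. So, for small $s_0$, the continuous function $I(\alpha)=-\int_{s_0}^\infty\Psi_d(s)s^{-\alpha-1}ds$ increases as $s_0$ decreases. Its limit is positive on $[2,4)$ by Lemma \ref{lem.mellin}, and infinite on $[4,5]$. By compactness, we can fix a small $s_0$ and then $\alpha_0\in(1,2)$ such that $I\ge c$ on $[\alpha_0,5]$.

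Let $\chi(u)=\min(5,\max(\alpha_0,5-u))$, and $W(y)=\exp\int_0^{\log y}\chi(u/M)\,du$ for a large constant $M$. With $\alpha(y)=\chi(\log y/M)$, we have
\[
\frac{W(y/s)}{W(y)}=s^{-\alpha(y)}e^{O(\log^2s/M)},\qquad\frac{W(y/s)}{W(y)}\le\max(s^{-5},s^{-\alpha_0}).
\]
By dominated convergence, for $M$ large, the range $s\ge s_0$ contributes at least $cW(y)$ for all $y$. The range $s\le s_0$ contributes a non-negative amount. For $y\le1$, it contributes at least $cy^4$, as one sees by restricting to $s\in[s_0y/2,s_0y]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.opt}]
Let $T(b)=\E[\min(1,a^4/b^4)]$ and $U(b)=-\E[\Psi_d(a/b)]$, so that $\varepsilon_n=NT(b_n)$ and $|U|\le CT$. For $\alpha<4$, the bound $T(b)=O(b^{-\alpha})$ is equivalent to $\PP(|a|>b)=O(b^{-\alpha})$, and likewise with $o$. Also, $b^4T(b)$ increases to $\E[a^4]$. The conditions on the law in (ii) and (iii) imply finite variance, so their sufficiency follows from $R_n=O(\varepsilon_n)$.

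For the remaining claims we may assume $\E[a^4]=\infty$. For each fixed $t$, the Cauchy--Schwarz inequality gives $L(b)\le L(t)+(b^4T(b)\PP(|a|>t))^{1/2}$. Hence $N\varepsilon_n\sim b_n^4T(b_n)/L(b_n)^2\to\infty$. Theorem \ref{thm.main} and Lemma \ref{lem.Psi} then give
\begin{equation}\label{eq.RU}
R_n=-rN\big(U(b)+o(T(b))\big)\qquad\text{whenever }b\sim b_n .
\end{equation}
This covers all large $b$, since $b_{n+1}\sim b_n$.

The integral $\int_0^\infty\min(1,s^4)W(y/s)\,ds/s$ is comparable to $\min(y^4,y^{\alpha_0})$. Apply this and Lemma \ref{lem.weight} with $y=|a|/B$ and $s=|a|/b$, and take expectations. We find $c_0>0$ such that, for all $B>0$,
\[
\int_0^\infty U(b)W(b/B)\frac{db}b\ge2c_0\int_0^\infty T(b)W(b/B)\frac{db}b\ge cT(B).
\]
These integrals converge absolutely, because $\E|a|^{\alpha_0}<\infty$. A bounded range of $b$ contributes $O(B^{-5})$ to them as $B\to\infty$. Therefore, for $2<\alpha\le4$ and $\kappa\ge0$,
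\begin{equation}\label{eq.merc}
U(b)\le c_0T(b)+\kappa b^{-\alpha}\ \text{ for large }b\quad\Longrightarrow\quad T(B)\le C\kappa B^{-\alpha}+O(B^{-5}),
\end{equation}
where $C$ does not depend on $\kappa$.

For $\kappa=0$ the conclusion is false, since $T(B)\ge cB^{-4}$. So $\limsup U/T\ge c_0$, and (i) follows from \eqref{eq.RU}.

Suppose now that $R_n=O(N^{1-\alpha/2})$ with $2<\alpha\le4$. Since $N=b_n^{2+o(1)}$, \eqref{eq.RU} shows that the hypothesis of \eqref{eq.merc} holds with every exponent in $(2,\alpha)$. Thus $a$ has finite variance, and $N$ is comparable to $b_n^2$. The hypothesis then holds with $\alpha$ itself, so $T(B)=O(B^{-\alpha})$. For $\alpha=4$ this contradicts $\E[a^4]=\infty$, which proves (iii). If $R_n=o(N^{1-\alpha/2})$, we can take $\kappa$ arbitrarily small, and $T(B)=o(B^{-\alpha})$. This completes the proof of (ii).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor.plane}]
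By \eqref{eq.G} and Lemma \ref{lem.gauss}, $\E[\ell_n^G]=\pi^2n/(2\sqrt3)+A_0+o(1)$. Moreover $\E[\ell_n]-\E[\ell_n^G]=R_n\E[\ell_n^G]$. So (i) is Theorem \ref{thm.opt}(ii) with $\alpha=3$. Assertion (ii) follows from Theorem \ref{thm.main}, where $c_2=-13/320$, and from Theorem \ref{thm.opt}(iii).
\end{proof}

\end{document}
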